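\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\cs}{{\rm C}$^\ast$}
\newcommand{\sss}{\mathrm{s}}
\newcommand{\rrr}{\mathrm{r}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
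\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Sharp stability of approximately order zero maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\phi$ be a self-adjoint operator between \cs-algebras such that $\n{\phi(x)\phi(y)}\leq\e\n{x}\n{y}$ for all orthogonal positive $x,y$. We prove that $\phi$ lies within $K\sqrt\e$ of a disjointness preserving map, with $K$ an absolute constant, if the domain or the codomain is finite-dimensional, or if the domain is nuclear and the codomain is a von Neumann algebra. The exponent is optimal and nuclearity is necessary. This improves a theorem of Kochanek, in which the approximating map comes from an approximate Jordan homomorphism, the errors are of order $\e^{1/16}$, and one of them grows exponentially with the dimension. For completely positive maps on separable \cs-algebras we also obtain his decomposition with no hypothesis on $\phi(1)$.
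\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
Linear maps between \cs-algebras which preserve orthogonality are rigid objects. The self-adjoint ones are weighted Jordan $^\ast$-homomorphisms, as shown by Wolff \cite{wolff}. The completely positive (c.p.) ones are the order zero maps of Winter and Zacharias \cite{WZ}, and these are weighted $^\ast$-homomorphisms. This paper is about the corresponding stability problem: must a map which almost preserves orthogonality be close to one which preserves it exactly? We use the terminology of Kochanek \cite{K}.

\begin{definition}
A bounded linear map $\phi\colon\Aa\to\Bb$ between \cs-algebras is $\e$-{\it order zero} ($\e$-o.z.) if
$$
\n{\phi(x)\phi(y)}\leq\e\n{x}\n{y}\quad\mbox{whenever }x,y\in\Aa_+\mbox{ and }xy=0.
$$
It is {\it disjointness preserving} (d.p.) if it is self-adjoint and $0$-o.z. It is a $\delta$-{\it Jordan $^\ast$-homomorphism} ($\delta$-J.h.) if $\n{\phi(x^\ast)-\phi(x)^\ast}\leq\delta$ and $\n{\phi(x)^2-\phi(x^2)}\leq\delta$ for all contractions $x\in\Aa$.
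\end{definition}

If $J$ is a Jordan $^\ast$-homomorphism and $k=k^\ast$ commutes with its range, then $kJ(\cdot)$ is d.p. We shall use the converse in the following form.

\begin{theorem}[{\cite[Thm.~2.3]{wolff}}]\label{T_wolff}
Let $\psi$ be a d.p. map from a unital \cs-algebra $\Aa$ into a von Neumann algebra $\Bb$, and let $k=\psi(1)$. Then $\psi=kJ(\cdot)$, where $J\colon\Aa\to\Bb$ is a Jordan $^\ast$-homomorphism whose range commutes with $k$, and $J(1)$ is the support of $k$.
\end{theorem}

The main result of \cite{K} does not produce an exact map. It reduces the problem, under an assumption on $\phi(1)$, to the stability of approximate Jordan homomorphisms, which is left open there.

\begin{definition}
Let $\phi$ map a unital \cs-algebra into a von Neumann algebra $\Bb$, and let $h=\phi(1)$. A $(t,\delta)$-{\it decomposition} of $\phi$ is a splitting $\phi=\phi_\sss+\phi_\rrr$ into linear maps such that $\n{\phi_\sss}\leq t$, the range of $\phi_\rrr$ lies in $p\Bb p$ for a projection $p\in\overline{h\Bb h}$, and either $\phi_\rrr=0$, or $\phi_\rrr(1)$ is invertible in $p\Bb p$ and $\phi_\rrr(1)^{-1}\phi_\rrr(\cdot)$ is $\delta$-J.h.
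\end{definition}

\begin{theorem}[{\cite[Thm.~B]{K}}]\label{T_K}
If $\phi$ as above is self-adjoint and $\e$-o.z., $0<\e\leq1$, and $h$ is algebraic of degree $n$, then $\phi$ has a $\big(C\n{\phi}^{4/5}\e^{1/16},\,C_n\n{\phi}\e^{1/16}\big)$-decomposition, where $C$ is absolute and $C_n$ depends only on $n$. For positive maps into $\Ma_n(\C)$ one has $C_n=\Oo(256^n)$.
\end{theorem}
\noindent
A variant with exponent $0.0003$ is given in \cite[Thm.~7.2]{K} under the assumption that $\mathrm{C}^\ast(h)$ lies in the image of the center of the domain.

Exact approximants are known in some related situations. Between $C(X)$-spaces, Dolinar \cite{dolinar} and Araujo and Font \cite{AF} obtained errors of order $\sqrt\e$. For c.p. contractions on a finite-dimensional algebra, Kirchberg and Winter \cite{KW} proved stability with a modulus depending on that algebra. Approximately {\it multiplicative} maps into von Neumann algebras are now well understood: after the work of Johnson \cite{johnson}, McKenney and Vignati \cite{MV}, and Alekseev, Farah and Thom \cite{AFT}, Roydor \cite{roydor} showed that they are stable precisely when the domain is nuclear. The positive results of these four papers do not apply to $\e$-o.z. maps. Such a map may have an antimultiplicative part, and $h$ may have spectrum at all scales, so that one can neither divide by $h$ nor expect its spectral projections to almost commute with $\phi$.

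Our main results are the two theorems below. In both, $K$ is an absolute constant. In particular, it depends neither on the dimensions nor on $\n{\phi}$.

\begin{theoremA}
Let $\phi\colon\Aa\to\Bb$ be a self-adjoint $\e$-o.z. map between \cs-algebras. Assume that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $\Aa$ is nuclear and $\Bb$ is a von Neumann algebra;
\item[{\rm (b)}] $\Aa$ is finite-dimensional;
\item[{\rm (c)}] $\Bb$ is finite-dimensional or, more generally, a finite type {\rm I} von Neumann algebra;
\item[{\rm (d)}] $\phi$ is c.p. and $\Bb$ is a finite or an injective von Neumann algebra.
\end{itemize}
Then there is a d.p. map $\psi\colon\Aa\to\Bb$ with
$$
\n{\phi-\psi}\leq K\sqrt\e.
$$
If $\phi$ is positive, or c.p., then $\psi$ can be chosen with the same property.
\end{theoremA}

Section~7 shows that the exponent $\frac12$ is optimal, that (a) fails for every nonnuclear $\Aa$ (we deduce this from \cite{roydor}), and that (d) fails for a certain $\mathrm{II}_\infty$ factor. The injective half of (d) uses the recent solution of Kadison's similarity problem \cite{OAI}; nothing else in the paper depends on it. Since exact approximants need not exist, decompositions remain of interest for general domains.

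\begin{theoremB}
Let $\Aa$ be a unital \cs-algebra, $\Bb$ a von Neumann algebra, and $\phi\colon\Aa\to\Bb$ a self-adjoint $\e$-o.z. map with $\e>0$ and $h=\phi(1)$. For every $t\geq\sqrt\e$ there is a $(Kt,\delta)$-decomposition of $\phi$, where:
\begin{itemize}
\item[{\rm (i)}] $\delta=0$ under any of the assumptions of Theorem~{\rm A};
\item[{\rm (ii)}] $\delta=K\e/t^2$ if $\phi$ is c.p. and $\Aa$ is separable;
\item[{\rm (iii)}] $\delta=Kn\e/t^2$ if $h$ is algebraic of degree $n$;
\item[{\rm (iv)}] $\delta=KM^2\e$ if the unit ball of $\mathrm{C}^\ast(h)$ lies in the closure of $\{\phi(x)\colon\n{x}\leq M\}$.
\end{itemize}
\end{theoremB}

Parts (i) and (ii) assume nothing about $h$. Parts (iii) and (iv) cover both cases of \cite[Thm.~7.2]{K}. For instance, (iii) with $t=(n\e)^{1/3}$ replaces both errors in Theorem~\ref{T_K} by $K(n\e)^{1/3}$. We do not know whether (ii) holds without complete positivity or without separability, nor whether (d) holds without complete positivity. We have not computed $K$.

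The proof of Theorem~A avoids cutting the spectrum of $h$. We measure errors with the weight $(h^2+\e)^{1/2}$ on both sides, and a regularized quotient of $\phi$ by $h$ becomes an exact Jordan homomorphism modulo such errors. We split it algebraically (Section~3), replace it by a c.p. map and dilate (Section~4), and then move $h$ into the commutant of the dilation (Section~5). Producing a positive definite map by averaging is an idea from the stability theory of amenable groups; see \cite{BOT} and \cite{DOT}. Correcting an almost multiplicative c.p. map through its dilation goes back to Christensen \cite{chr}.

Throughout, $T=\Oo(t)$ means that $\n{T}$ is at most an absolute constant times $t$. In such estimates the variables $x,y,X,Y$ range over the unit ball of the relevant domain.

\section{Preliminaries}
\noindent
We start with two known theorems. Recall that $\Aa$ is nuclear if and only if $\Aa^{\ast\ast}$ is injective \cite{CE}.

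\begin{theorem}[{\cite[Thm.~2.1]{haagerup}}]\label{T_mean}
If $\Dd$ is an injective von Neumann algebra, there is a mean $m$ on the set of isometries of $\Dd$ such that
$$
\int V(au^\ast,u)\,\mathrm{d}m(u)=\int V(u^\ast,ua)\,\mathrm{d}m(u)
$$
for every $a\in\Dd$ and every bounded, separately normal bilinear form $V$ on $\Dd$.
\end{theorem}
\noindent
We apply this to bilinear maps into von Neumann algebras, taking the integrals in the weak$^\ast$ sense. If $\Dd$ is finite-dimensional, we let $m$ be the Haar measure of its unitary group, and then $V$ may take values in any Banach space.

\begin{theorem}[{see \cite[\S5]{paschke} and \cite[Thm.~1.3.1]{arveson}}]\label{T_stine}
Let $\theta\colon\Dd\to\Bb$ be a unital c.p. map. There are a unital \cs-algebra $\Ll$, a projection $P\in\Ll$ with $P\Ll P=\Bb$, and a unital $^\ast$-homomorphism $\lambda\colon\Dd\to\Ll$ such that $\theta=P\lambda(\cdot)P$. If $\theta$ is a normal map between von Neumann algebras, one can take $\Ll$ to be a von Neumann algebra and $\lambda$ to be normal.
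\end{theorem}

The next lemma is a standard averaging argument.

\begin{lemma}\label{L_finite}
Let $w$ be a finite projection in a von Neumann algebra $\Ll$, let $a\in w\Ll w$, and let $G$ be a group of unitaries in $\Ll$. Then some $b\in\Ll\cap G'$ satisfies $\n{a-b}\leq\sup_{u\in G}\n{[u,a]}$.
\end{lemma}
\begin{proof}
We may work in central summands separately, and so assume that $\Ll$ has a faithful normal semifinite trace which is finite on $w$. The associated $2$-norm is bounded and weak$^\ast$ lower semicontinuous on the weak$^\ast$ closed convex hull of $\{uau^\ast\colon u\in G\}$. It has a minimizer $b$ there, which is unique by the parallelogram law and hence commutes with $G$.
\end{proof}

We can always pass to a von Neumann algebra as the domain. This extends \cite[Lemma~3.1 and Prop.~4.1]{K}.

\begin{lemma}\label{L_bidual}
If $\Bb$ is a von Neumann algebra and $\phi\colon\Aa\to\Bb$ is $\e$-o.z., then so is its normal extension $\Aa^{\ast\ast}\to\Bb$.
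\end{lemma}
\begin{proof}
Denote the extension again by $\phi$, and let $x,y\in\Aa^{\ast\ast}$ be orthogonal positive contractions. By Kaplansky's theorem, there are self-adjoint contractions $a_\alpha\in\Aa$ tending $\sigma$-strongly to $x-y$. Then $(a_\alpha)_+\to x$ and $(a_\alpha)_-\to y$ $\sigma$-strongly. A normal map is continuous for the Mackey topologies, which agree with the $\sigma$-strong$^\ast$ topologies on bounded sets \cite[Thm.~III.5.7]{takesaki}. Hence $\phi((a_\alpha)_+)\phi((a_\alpha)_-)\to\phi(x)\phi(y)$ $\sigma$-strongly, and so $\n{\phi(x)\phi(y)}\leq\e$.
\end{proof}

Until the end of Section~4, $\Nn$ is a von Neumann algebra, $\Bb$ is a unital \cs-algebra, $\phi\colon\Nn\to\Bb$ is a self-adjoint $\e$-o.z. map with $\e>0$, and
$$
h=\phi(1),\qquad \rho=(h^2+\e)^{1/2}.
$$
By the {\it normal case} we mean that $\Bb$ is a von Neumann algebra and $\phi$ is normal. Dividing $\phi$ by $\sqrt\e$, we may assume that $\e=1$ whenever this is convenient.

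Parts (a) and (b) of the next lemma are essentially in \cite[Props.~3.2 and 5.1]{K}, and we use the same averaging over partitions.

\begin{lemma}\label{L_basic}
The following estimates hold:
\begin{itemize}
\item[{\rm (a)}] $\phi(x)\phi(y)=h\phi(xy)+\Oo(\e)$ if $x,y$ are commuting self-adjoint elements, or if one of them is central;
\item[{\rm (b)}] $[h,\phi(x)]=\Oo(\e)$ and $\phi(x)\phi(y)+\phi(y)\phi(x)=h\phi(xy+yx)+\Oo(\e)$;
\item[{\rm (c)}] $\phi(x)\rho^{-1}=\Oo(1)$ and $\rho^{-1}\phi(x)=\Oo(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By linearity and the spectral theorem, it suffices to treat $x=\sum s_je_j$ and $y=\sum t_je_j$, where the $e_j$ are finitely many projections with sum $1$ and $s_j,t_j\in[0,1]$. For a uniformly random set $S$ of indices,
$$
\sum_{j\neq k}s_jt_k\phi(e_j)\phi(e_k)=4\,\mathbb{E}\Big[\phi\Big(\sum_{j\in S}s_je_j\Big)\phi\Big(\sum_{k\notin S}t_ke_k\Big)\Big],
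$$
so this sum has norm at most $4\e$. The same holds with $1$ and $s_kt_k$ in place of $s_j$ and $t_k$. The difference of the two sums is $\phi(x)\phi(y)-h\phi(xy)$.

(b) For the first estimate take $y=1$ in (a). For the second take $y=x$ and polarize.

(c) Let $\mu<\infty$ be the supremum of $\n{\phi(x)\rho^{-1}}$ over self-adjoint contractions $x$. For such $x$,
$$
\n{\phi(x)\rho^{-1}}^2=\n{\rho^{-1}\phi(x)^2\rho^{-1}}\leq\n{\rho^{-1}h}\,\n{\phi(x^2)\rho^{-1}}+\Oo(1)\leq\mu+\Oo(1).
$$
Thus $\mu=\Oo(1)$. The second estimate follows by taking adjoints.
\end{proof}

\section{Splitting an approximate Jordan equation}
\noindent
Write $\Nn=\Nn_0\oplus\Nn_1$, where $\Nn_0$ is abelian and $\Nn_1$ has no abelian summand. Let $c$ be the unit of $\Nn_1$. There are projections $e,f$ with $e+f=c$ and partial isometries $v,w$ such that
\begin{equation}\label{E_evw}
v=evf,\qquad w=ewf,\qquad vv^\ast=e,\qquad v^\ast v+w^\ast w=f.
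\end{equation}
Indeed, a maximality argument gives orthogonal equivalent projections $e,e'\in\Nn_1$ such that $c-e-e'$ is abelian. The central support of $e$ must be $c$, so $c-e-e'\precsim e$. We let $v$ and $w$ implement $e'\sim e$ and $c-e-e'\precsim e$.

The following is a variant of the theorem of Jacobson and Rickart \cite{JR} on matrix rings. We include a proof because we need it for a target with no topology.

\begin{lemma}\label{L_JR}
Let $R$ be a unital complex $^\ast$-algebra containing projections $e$, $f=1-e$ and elements $v,w$ satisfying \eqref{E_evw}. Let $\pi$ be a Jordan $^\ast$-homomorphism from $R$ into a complex $^\ast$-algebra $S$ generated by $\pi(R)$. Then there is a central projection $z\in S$ such that $z\pi$ is multiplicative and $(1-z)\pi$ is antimultiplicative.
\end{lemma}
\begin{proof}
Jordan homomorphisms preserve the products $aba$ and $abd+dba$. Hence $\pi(1)$ is the unit of $S$, the projections $E=\pi(e)$ and $F=\pi(f)$ are complementary, $\pi(eRe)\subseteq ESE$ and $\pi(fRf)\subseteq FSF$. In this proof, let $a\in eRe$, $b,b'\in fRf$, $x,x'\in eRf$ and $y\in fRe$. Put
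$$
\alpha(x)=E\pi(x)F,\quad\beta(x)=F\pi(x)E,\quad\alpha(y)=F\pi(y)E,\quad\beta(y)=E\pi(y)F.
$$
Then $\alpha$ and $\beta$ preserve adjoints, and $\pi=\alpha+\beta$ on $eRf\cup fRe$. Comparing corners in the Jordan identity for the pairs $(x,b)$, $(a,x)$, $(x,y)$ and $(x,x')$ gives
\begin{gather}
\alpha(xb)=\alpha(x)\pi(b),\qquad\beta(xb)=\pi(b)\beta(x),\label{E_1}\\
\alpha(ax)=\pi(a)\alpha(x),\qquad\beta(ax)=\beta(x)\pi(a),\label{E_2}\\
\pi(xy)=\alpha(x)\alpha(y)+\beta(y)\beta(x),\qquad\pi(yx)=\alpha(y)\alpha(x)+\beta(x)\beta(y),\label{E_3}\\
\alpha(x)\beta(x')+\alpha(x')\beta(x)=0.\label{E_4}
\end{gather}
By \eqref{E_1} and \eqref{E_4} with $x=v$ and $x'=vb$, we have $\alpha(v)\pi(b)\beta(v)=0$ for all $b$. Therefore
$$
\alpha(vb)\beta(vb')=\alpha(vb)\pi(b')\beta(v)=\alpha(vbb')\beta(v)=\alpha(v)\pi(bb')\beta(v)=0.
$$
As $x=v(v^\ast x)$, this shows that $\alpha(x)\beta(x')=0$ for all $x,x'$.

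Next, we compute $\alpha(xyx')$ in two ways:
\begin{align*}
\alpha(x)\pi(yx')&=\alpha(x)\alpha(y)\alpha(x'),\\
\pi(xy)\alpha(x')&=\alpha(x)\alpha(y)\alpha(x')+\beta(y)\beta(x)\alpha(x').
\end{align*}
Thus $\beta(x)\alpha(x')$ is annihilated on the left by $\beta(fRe)$, as well as by $\alpha(eRf)$. By \eqref{E_3} it is annihilated by $F=\pi(v^\ast v+w^\ast w)$, so $\beta(x)\alpha(x')=0$.

Taking adjoints, and using $EF=0$ for the remaining products, we see that the $^\ast$-algebras $S_\alpha$ and $S_\beta$ generated by the values of $\alpha$ and of $\beta$ annihilate each other. The products $xy$ and $yx$ span $eRe$ and $fRf$, so $S=S_\alpha+S_\beta$ by \eqref{E_3}. Write $1=z+z'$ accordingly. Then $z$ is the unit of $S_\alpha$ and a central projection of $S$. By \eqref{E_1}--\eqref{E_3} and their adjoints, $z\pi(rs)=z\pi(r)\pi(s)$ for $r\in eRf\cup fRe$ and all $s\in R$. These elements $r$ generate $R$, so $z\pi$ is multiplicative. In the same way, $z'\pi$ is antimultiplicative.
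\end{proof}

Define a von Neumann algebra $\hN$ and a unital Jordan $^\ast$-homomorphism $\iota\colon\Nn\to\hN$ by
$$
\hN=\Nn\oplus\Nn_1^{\mathrm{op}},\qquad\iota(x)=(x,cx).
$$
A direct computation with \eqref{E_evw} gives
\begin{equation}\label{E_gen}
\begin{split}
(c,0)&=\iota(e)\iota(v)\iota(v^\ast)+\iota(f)\iota(v^\ast)\iota(v)+\iota(f)\iota(w^\ast)\iota(w),\\
(x,y)&=\iota(x)+\big(\iota(c)-(c,0)\big)\iota(y-x)\qquad(x\in\Nn,\ y\in\Nn_1).
\end{split}
\end{equation}

\begin{proposition}\label{P_split}
Let $\e=1$ and $g=h\rho^{-2}$. There is a bounded self-adjoint linear map $\Pi\colon\hN\to\Bb$, normal in the normal case, such that
\begin{equation}\label{E_Pi}
\begin{gathered}
\rho^{\pm1}\Pi(X)\rho^{\mp1}=\Oo(1),\qquad\rho\big(\Pi(X)\Pi(Y)-\Pi(XY)\big)\rho=\Oo(1),\\
\rho\big(\Pi(\iota(x))-g\phi(x)\big)\rho=\Oo(1).
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Suppose that no absolute constant works. Then for each $n$ there is a self-adjoint $1$-o.z. map $\phi_n\colon\Nn^{(n)}\to\Bb^{(n)}$ for which the assertion fails with constant $n$. We operate on sequences coordinatewise and write $\phi,h,\rho,g,c$ for the corresponding sequences, which need not be bounded. Let $R$ be the von Neumann algebra of bounded sequences $(x_n)$ with $x_n\in\Nn^{(n)}$. Consider the following sets of sequences $T_n\in\Bb^{(n)}$:
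$$
\mathfrak{M}=\Big\{T\colon\sup_n\n{\rho_n^{\pm1}T_n\rho_n^{\mp1}}<\infty\mbox{ for both signs}\Big\},\quad
\mathfrak{I}=\Big\{T\colon\sup_n\n{\rho_nT_n\rho_n}<\infty\Big\}.
$$
Then $\mathfrak{M}$ is a unital $^\ast$-algebra and, since $\rho\geq1$, the set $\mathfrak{I}$ is a $^\ast$-ideal in it. Write $\equiv$ for equality modulo $\mathfrak{I}$, and put $\pi(x)=g\phi(x)$ for $x\in R$.

We have $2g=(h+\ii)^{-1}+(h-\ii)^{-1}$, the elements $\rho(h\pm\ii)^{-1}$ are unitary, and
$$
[(h\pm\ii)^{-1},\phi(x)]=-(h\pm\ii)^{-1}[h,\phi(x)](h\pm\ii)^{-1}.
$$
So $g\phi(x)\equiv\phi(x)g$ by Lemma~\ref{L_basic}(b). Since $\n{\rho g}\leq1$, Lemma~\ref{L_basic}(c) shows that $\rho(g\phi(x))\rho^{-1}$ and $\rho^{-1}(\phi(x)g)\rho$ are bounded. It follows that $\pi(x)\in\mathfrak{M}$, and that
$$
\pi(x)^\ast\equiv\pi(x^\ast),\qquad\pi(1)=gh=1-\rho^{-2}\equiv1,\qquad\pi(x)\pi(y)\equiv g\phi(x)\phi(y)g.
$$
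Moreover, $gh\phi(x)g\equiv\pi(x)$, and $gTg\in\mathfrak{I}$ for every bounded sequence $T$. By Lemma~\ref{L_basic}(a) and (b), the induced map $\dot\pi\colon R\to\mathfrak{M}/\mathfrak{I}$ is therefore a Jordan $^\ast$-homomorphism, and $\dot\pi(xy)=\dot\pi(x)\dot\pi(y)$ if $x$ or $y$ is central.

Apply Lemma~\ref{L_JR} to the restriction of $\dot\pi$ to $cR$. As $(1-c)R$ is central, we obtain a projection $\dot d=\dot d\dot\pi(c)$, commuting with $\dot\pi(R)$, such that $(1-\dot d)\dot\pi$ is multiplicative on $R$ and $\dot d\dot\pi$ is antimultiplicative. Lift $\dot d$ to $(d_n)\in\mathfrak{M}$ and set
$$
\Pi_n^0(x,y)=(1-d_n)g_n\phi_n(x)+d_ng_n\phi_n(y),\qquad\Pi_n(X)=\tfrac12\big(\Pi_n^0(X)+\Pi_n^0(X^\ast)^\ast\big).
$$
Each $\Pi_n$ is self-adjoint, and it is normal if $\phi_n$ is. Modulo $\mathfrak{I}$, the sequence $(\Pi_n)$ defines a $^\ast$-homomorphism on bounded sequences, whose composition with $\iota$ is $\dot\pi$. Hence each expression in \eqref{E_Pi} stays bounded along any sequences of contractions $X_n,Y_n,x_n$. Choosing these contractions to almost maximize its norm, we find one constant for which all the $\Pi_n$ satisfy \eqref{E_Pi}. This contradicts the choice of $\phi_n$.
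\end{proof}

\section{Dilations of approximately order zero maps}
\noindent
We now show that, after enlarging the codomain, $\phi$ is close to the product of an exact Jordan homomorphism and $h$. At this stage the two factors only almost commute. In both propositions, $\Ll$ is a unital \cs-algebra containing $\Bb=P\Ll P$ as a corner. In the normal case, $\Ll$ is a von Neumann algebra and $\lambda$ is normal.

\begin{proposition}\label{P_inj}
Assume that $\Nn$ is finite-dimensional, or that $\Nn$ is injective and we are in the normal case. Then there are $\Ll$ and a unital $^\ast$-homomorphism $\lambda\colon\hN\to\Ll$ such that
$$
\lambda(\iota(x))h=\phi(x)+\Oo(\sqrt\e),\qquad[h,\lambda(X)]=\Oo(\sqrt\e).
$$
\end{proposition}
\begin{proof}
Let $\e=1$. Take $\Pi$ from Proposition~\ref{P_split} and the mean $m$ for $\hN$ from Theorem~\ref{T_mean}, and define
$$
\theta_0(X)=\int\Pi(Xu^\ast)\Pi(u)\,\mathrm{d}m(u).
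$$
Then $\theta_0(X^\ast Y)=\int\Pi(uX)^\ast\Pi(uY)\,\mathrm{d}m(u)$, so $\theta_0$ is c.p. Since $u^\ast u=1$, \eqref{E_Pi} gives
\begin{equation}\label{E_theta}
\rho\big(\theta_0(X)-\Pi(X)\big)\rho=\Oo(1).
\end{equation}
In the normal case we replace $\theta_0$ by its normal part. Taking the normal part is a linear contraction which preserves complete positivity, fixes $\Pi$, and commutes with multiplication by $\rho$. Hence \eqref{E_theta} persists.

By \eqref{E_Pi} and \eqref{E_theta}, $\n{\rho(\theta_0(1)-1)\rho}\leq\kappa$ for an absolute constant $\kappa$. Put $s=(1+\kappa\rho^{-2})^{-1/2}$, so that $s\theta_0(1)s\leq1$ and $0\leq(1-s)\rho^2\leq\kappa$. Then
$$
\rho\big(s\Pi(X)s-\Pi(X)\big)\rho=(s-1)\rho^2\cdot\rho^{-1}\Pi(X)\rho\cdot s+\rho\Pi(X)\rho^{-1}\cdot(s-1)\rho^2=\Oo(1).
$$
Thus $s\theta_0(\cdot)s$ satisfies \eqref{E_theta}, and in particular $\rho(1-s\theta_0(1)s)\rho=\Oo(1)$. Fix a normal state $\omega$ on $\hN$. The map
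$$
\theta(X)=s\theta_0(X)s+\omega(X)\big(1-s\theta_0(1)s\big)
$$
is unital and c.p., and it satisfies \eqref{E_theta} too. Consequently, \eqref{E_Pi} holds with $\theta$ in place of $\Pi$.

Dilate $\theta$ by Theorem~\ref{T_stine}. As $\n{h\rho^{-1}}\leq1$, we have
$$
\n{(1-P)\lambda(X)h}^2=\big\|h\big(\theta(X^\ast X)-\theta(X^\ast)\theta(X)\big)h\big\|=\Oo(1).
$$
By \eqref{E_Pi} and Lemma~\ref{L_basic},
$$
P\lambda(\iota(x))h=g\phi(x)h+\Oo(1)=(1-\rho^{-2})\phi(x)+\Oo(1)=\phi(x)+\Oo(1).
$$
This proves the first estimate. Comparing it with its adjoint gives $[h,\lambda(\iota(x))]=\Oo(1)$, and the second estimate follows from \eqref{E_gen}.
\end{proof}

\begin{proposition}\label{P_cp}
If $\phi$ is c.p., then for arbitrary $\Nn$ there are $\Ll$ and a unital $^\ast$-homomorphism $\lambda\colon\Nn\to\Ll$ such that
$$
\lambda(x)h=\phi(x)+\Oo(\sqrt\e),\qquad[h,\lambda(x)]=\Oo(\sqrt\e).
$$
\end{proposition}
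\begin{proof}
Let $\e=1$, fix a normal state $\omega$ on $\Nn$, and put $\phi'=\phi+\omega(\cdot)(1-h)_+$. This map is c.p., $\n{\phi-\phi'}\leq1$, and $H=\phi'(1)\geq1$ in $\Bb$. By Lemma~\ref{L_basic}(c), $\phi(x)(1-h)_+=\Oo(1)$, so $\phi'$ is $\Oo(1)$-o.z. It suffices to prove the estimates for $\phi'$ and $H$.

Dilating $H^{-1/2}\phi'(\cdot)H^{-1/2}$, we get $\phi'=H^{1/2}\lambda(\cdot)H^{1/2}$. For a projection $p\in\Nn$ let $a=\lambda(p)H^{1/2}$ and $b=\lambda(1-p)H^{1/2}$. Writing $r$ for the spectral radius, we have
$$
\n{[H,\lambda(p)]}^2=\n{ab^\ast}^2=r(a^\ast a\,b^\ast b)=r\big(\phi'(p)\phi'(1-p)\big)=\Oo(1).
$$
Every positive contraction lies in the closed convex hull of the projections, so $[H,\lambda(x)]=\Oo(1)$. In particular, $(1-P)\lambda(x)H=\Oo(1)$.

Finally, $P\lambda(x)H=\phi'(x)-H^{-1/2}Z$, where $Z=[H^{1/2},\phi'(x)]\in\Bb$. Since $H^{1/2}Z+ZH^{1/2}=[H,\phi'(x)]$, Lemma~\ref{L_basic}(b) for $\phi'$ gives
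\begin{equation*}
Z=\int_0^\infty \exp(-sH^{1/2})\,[H,\phi'(x)]\exp(-sH^{1/2})\,\mathrm{d}s=\Oo(1).\qedhere
\end{equation*}
\end{proof}

\section{Approximation by disjointness preserving maps}
\noindent
The following lemma brings a d.p. map back from the dilation to the corner $\Bb$, with no loss in the exponent.

\begin{lemma}\label{L_corner}
Let $\Ll$ be a unital \cs-algebra of operators, $P\in\Ll$ a projection, and $J\colon\Aa\to\Ll$ a Jordan $^\ast$-homomorphism. Suppose that $k_0=k_0^\ast\in\Ll$ commutes with $J(\Aa)$ and that $\n{(1-P)k_0}\leq\eta$, where $\eta>0$. Put $k=\operatorname{sgn}(k_0)(|k_0|-2\eta)_+$. Then there is a partial isometry $U\in\Ll''$ such that $U^\ast U$ is the support of $k$, $UU^\ast\leq P$, and the d.p. map
$$
\psi(x)=UkJ(x)U^\ast
$$
satisfies $\n{\psi-k_0J}\leq6\eta$ and takes values in the closure of $P|k|\Ll|k|P$.
\end{lemma}
\begin{proof}
Let $Q$ be the support of $k$. The assumption gives $\n{(1-P)Q}\leq\frac12$ and $\n{(1-P)|k|}\leq\eta$. Let $T=P|k|$ have polar decomposition $U|T|$. From $|T|^2=k^2-|k|(1-P)|k|$ we get
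$$
\tfrac34k^2\leq|T|^2\leq k^2,\qquad\n{|T|^2-k^2}\leq\eta^2.
$$
The first relation shows that $U^\ast U=Q$, and that $|T|$ and $|k|$ generate the same hereditary subalgebra of $\Ll$. This subalgebra contains $kJ(x)$, so $\psi(x)\in\overline{T\Ll T^\ast}$. Also $\psi(x)\psi(y)=Uk^2J(x)J(y)U^\ast$, so $\psi$ is d.p.

The second relation and the inequality $\n{a^{1/2}-b^{1/2}}\leq\n{a-b}^{1/2}$, valid for $a,b\geq0$, give $\n{|T|-|k|}\leq\eta$. Hence
$$
\n{Uk-k}=\n{U|k|-|k|}\leq\n{U(|k|-|T|)}+\n{T-|k|}\leq2\eta.
$$
Now $\psi(x)-kJ(x)=(Uk-k)J(x)U^\ast+J(x)(kU^\ast-k)$ has norm at most $4\eta\n{x}$, and $\n{k-k_0}\leq2\eta$.
\end{proof}

Note that $\psi$ is positive if $k_0\geq0$, and that it is c.p. if in addition $J$ is multiplicative.

\begin{proof}[Proof of Theorem A]
We may assume that $\e>0$. When $\Bb$ is a von Neumann algebra, we extend $\phi$ normally to $\Aa^{\ast\ast}$ by Lemma~\ref{L_bidual}. This preserves self-adjointness, positivity and complete positivity.

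\medskip\noindent{\sc Step 1: Injective domains.}
Let $\phi\colon\Nn\to\Bb$ be as in Proposition~\ref{P_inj}, and put $\Dd=\hN$ and $J=\lambda\circ\iota$. If $\phi$ is c.p., use Proposition~\ref{P_cp} instead and put $\Dd=\Nn$ and $J=\lambda$. With the mean $m$ for $\Dd$, define
$$
k_0=\int\lambda(u)^\ast h\lambda(u)\,\mathrm{d}m(u).
$$
This element is self-adjoint, it is positive if $h$ is, and it commutes with $\lambda(\Dd)$ by Theorem~\ref{T_mean}. Since $[h,\lambda(u)]=\Oo(\sqrt\e)$, we have $k_0=h+\Oo(\sqrt\e)$. Therefore
$$
(1-P)k_0=\Oo(\sqrt\e),\qquad k_0J(x)=J(x)k_0=\phi(x)+\Oo(\sqrt\e),
$$
and Lemma~\ref{L_corner} provides the required map $\psi$ with values in $P\Ll P=\Bb$.

This proves (a), and (b) for unital $\Bb$. If $\Bb$ is nonunital in (b), we adjoin a unit. Then $k_0$, and hence $|k|$, lies in the closed ideal $\mathcal{J}$ of $\Ll$ generated by $h$. So $\psi$ takes values in $P\mathcal{J}P$, which is contained in the original algebra $\Bb$.

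\medskip\noindent{\sc Step 2: Finite type I codomains.}
Here $\Bb$ is an $\ell_\infty$-sum of algebras $\Ma_n(C(\Omega))$. As our bounds are absolute, it suffices to treat one summand. Write $\Aa^{\ast\ast}=\Nn_{\mathrm{f}}\oplus\Nn_\infty$, where $\Nn_{\mathrm{f}}$ is the finite type I part. It is injective, so Step~1 applies to the restriction of $\phi$ to $\Nn_{\mathrm{f}}$.

If $\Nn_\infty\neq0$, it contains a unital copy of $\Ma_{n+1}(\C)$. Every Jordan $^\ast$-homomorphism $\Ma_{n+1}(\C)\to\Ma_n(\C)$ vanishes, since otherwise it would be injective and would produce $n+1$ nonzero orthogonal projections. By Theorem~\ref{T_wolff}, applied at each point of $\Omega$, the only d.p. map $\Ma_{n+1}(\C)\to\Ma_n(C(\Omega))$ is zero. Hence (b) gives $\phi(1_{\Nn_\infty})=\Oo(\sqrt\e)$. By Lemma~\ref{L_basic}(c), applied to the restriction of $\phi$ to $\Nn_\infty$, this restriction has norm $\Oo(\sqrt\e)$. We put $\psi=0$ on $\Nn_\infty$, and (c) follows.

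\medskip\noindent{\sc Step 3: Completely positive maps.}
Apply Proposition~\ref{P_cp} with $\Nn=\Aa^{\ast\ast}$. It is enough to find $b\in\Ll\cap\lambda(\Nn)'$ with $b=h+\Oo(\sqrt\e)$, for then we finish as in Step~1 with $k_0=(\operatorname{Re}b)_+$. If $\Bb$ is finite, Lemma~\ref{L_finite} with $w=P$ gives such an element.

Let $\Bb$ be injective. After cutting down by the central support of $P$, we have $\Ll'\cong(P\Ll P)'$, so $\Ll$ is injective too. The universal hyperreflexivity theorem \cite[\S1]{OAI} provides an absolute constant $C$ such that
$$
\operatorname{dist}(T,\mathcal{R}')\leq C\sup\{\n{[T,a]}\colon a\in\mathcal{R},\ \n{a}\leq1\}
$$
for every von Neumann algebra $\mathcal{R}$ and every operator $T$ on the same Hilbert space. So some element of $\lambda(\Nn)'$ equals $h+\Oo(\sqrt\e)$. We let $b$ be its image under a conditional expectation onto $\Ll$.
\end{proof}

\begin{remark}
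Suppose that $\phi$ is $\e$-o.z. and only satisfies $\n{\phi(x^\ast)-\phi(x)^\ast}\leq\e\n{x}$. Its self-adjoint part is $(\e+\frac12\e\n{\phi})$-o.z. \cite[Lemma~2.3]{K}. In cases (a)--(c), $\phi$ is therefore within $K\sqrt{\e(1+\n{\phi})}+\frac12\e$ of a d.p. map.
\end{remark}

\section{Decomposition for arbitrary domains}
\noindent
In this section $\phi$ is as in Theorem~B. By Lemma~\ref{L_bidual}, the estimates of Lemma~\ref{L_basic} are available. We first see what a spectral cut gives.

\begin{lemma}\label{L_cut}
Let $p$ be a spectral projection of $h$ with $|h|p\geq sp$, where $s\geq\sqrt\e$, and let $\zeta=\n{p\phi(\cdot)(1-p)}$. Then $\phi_\rrr=p\phi(\cdot)p$ defines a $(t,\delta)$-decomposition with
$$
t=\Oo\big(\n{(1-p)h}+\sqrt\e\big),\qquad\delta=\Oo\big(\min\{1,(\e+\zeta^2)/s^2\}\big).
$$
\end{lemma}
\begin{proof}
Let $k=ph$, which is invertible in $p\Bb p$, and let $\Xi=k^{-1}\phi_\rrr$. Lemma~\ref{L_basic}(c) gives the bound for $t$ and shows that $\Xi(x)=\Oo(1)$. In particular, $\Xi$ is $\Oo(1)$-J.h. By Lemma~\ref{L_basic}(b),
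$$
[k^{-1},\phi_\rrr(x)]=\Oo(\e/s^2),\qquad\phi_\rrr(x)^2=k\phi_\rrr(x^2)+\Oo(\e+\zeta^2).
$$
The first estimate bounds $\Xi(x^\ast)-\Xi(x)^\ast$. Together they yield
\begin{equation*}
\Xi(x)^2=k^{-1}\phi_\rrr(x)^2k^{-1}+\Oo(\e/s^2)=\Xi(x^2)+\Oo\big((\e+\zeta^2)/s^2\big).\qedhere
\end{equation*}
\end{proof}

Without a gap in the spectrum we need a projection which is not spectral. The next lemma finds one by distinguishing two cases. If a spectral window of $h$ is finite, we can open a gap inside it. If it is properly infinite, it is large enough to hold a copy of the invariant subspace which it generates.

\begin{lemma}\label{L_window}
There is an absolute constant $\gamma_0>0$ with the following property. Let $\Aa$ be a separable unital \cs-algebra and $\lambda$ a unital $^\ast$-homomorphism from $\Aa$ into a von Neumann algebra $\Ll$. Let $H\in\Ll_+$ satisfy $\n{[H,\lambda(x)]}\leq\gamma\n{x}$, where $\gamma\leq\gamma_0$. Put $w=\ind_{(1,2]}(H)$ and $e=\ind_{(2,\infty)}(H)$. Then there is a projection $q\in\Ll$ such that
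$$
e\leq q,\qquad q-e\precsim w,\qquad[q,\lambda(x)]=\Oo(\gamma).
$$
\end{lemma}
\begin{proof}
We use two standard consequences of Fourier expansion. For a fixed smooth compactly supported function $f$ on the line, $\n{[f(H),T]}\leq C_f\n{[H,T]}$. For a fixed smooth function $f$ on the circle and unitaries $u,v$, we have $\n{f(u)-f(v)}\leq C_f\n{u-v}$.

Fix a smooth $f\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $s=f(H)$. Then $s-e\in w\Ll w$ and $[s,\lambda(x)]=\Oo(\gamma)$. Splitting $\Ll$ by a central projection, we may assume that $w$ is either properly infinite or finite.

\medskip\noindent{\it Case 1: $w$ is properly infinite.}
Let $G$ be a countable dense subgroup of the unitary group of $\mathrm{C}^\ast(\lambda(\Aa),H)$, and let $Q=\bigvee_{u\in G}uwu^\ast$. Then $Q\geq w$, and $Q$ commutes with $\lambda(\Aa)$ and $H$. Being a supremum of countably many projections equivalent to $w$, it satisfies $Q\precsim w$. The projection
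$$
q=Q+e(1-Q)=Q+s(1-Q)
$$
has all the required properties.

\medskip\noindent{\it Case 2: $w$ is finite.}
Let $u=\exp(2\pi\ii s)$, so that $u-1\in w\Ll w$. Apply Lemma~\ref{L_finite} to $u-1$, add $1$, and take the polar decomposition. For small $\gamma_0$ this gives a unitary $v\in\Ll\cap\lambda(\Aa)'$ with $v=u+\Oo(\gamma)$. Define a Borel function on the circle by $\ell(\exp(2\pi\ii\tau))=\tau$ for $-\frac12<\tau\leq\frac12$. We claim that
\begin{equation}\label{E_log}
[s,\ell(v)]=\Oo(\gamma).
\end{equation}
Fix real smooth functions $b,b_1$ on the circle such that $b=1$ near $-1$, $b_1=1$ on the support of $b$, and $b_1=0$ near $1$. The function $(1-b)\ell$ is smooth, so its value at $v$ is within $\Oo(\gamma)$ of its value at $u$, which commutes with $s$. The formula $b_2(\exp(2\pi\ii\tau))=\tau b_1(\exp(2\pi\ii\tau))$, for $0\leq\tau\leq1$, defines another smooth function, and $sb_1(u)=b_2(u)$. Hence
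$$
s\,(b\ell)(v)=s\,b_1(v)\,(b\ell)(v)=(b_2b\ell)(v)+\Oo(\gamma).
$$
As $(b_2b\ell)(v)$ is self-adjoint, $[s,(b\ell)(v)]=\Oo(\gamma)$. This proves \eqref{E_log}.

Put $a=s-\ell(v)$. Then $[a,\lambda(x)]=\Oo(\gamma)$, and \eqref{E_log} gives
$$
\exp(2\pi\ii a)=uv^\ast+\Oo(\gamma)=1+\Oo(\gamma).
$$
Since $-\frac12\leq a\leq\frac32$, it follows that $a^2-a=\Oo(\gamma)$. Moreover, $|\ell(z)|\leq|z-1|$ and $(u-1)(1-w)=0$, so $\ell(v)(1-w)=\Oo(\gamma)$. Therefore $a=e+waw+\Oo(\gamma)$. Thus $waw$ is within $\Oo(\gamma)$ of a projection $q_0\leq w$, and $q=e+q_0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Let $\psi=k_0J$ be given by Theorems~A and \ref{T_wolff}. Apply Lemma~\ref{L_corner} in $\Ll=\Bb$ with $P=\ind_{(\sqrt\e,\infty)}(|h|)$ and $\eta=\Oo(\sqrt\e)$. We obtain $k'=UkU^\ast$ and a Jordan $^\ast$-homomorphism $J'=UJ(\cdot)U^\ast$ commuting with it, such that $\phi=k'J'+\Oo(\sqrt\e)$. The projection $p=\ind_{(\sqrt\e,\infty)}(|k'|)$ lies below $P$, so it belongs to $h\Bb h$. Take $\phi_\rrr=pk'J'$.

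(ii) If $\sqrt\e/t$ exceeds a small absolute constant, use Lemma~\ref{L_cut} with $p=\ind_{(t,\infty)}(h)$. Otherwise take $\lambda$ from Proposition~\ref{P_cp}, and apply Lemma~\ref{L_window} to its restriction to $\Aa$, with $H=h/t$ and $\gamma=\Oo(\sqrt\e/t)$. Choose a partial isometry $U_0\in\Ll$ with $U_0^\ast U_0=q-e$ and $U_0U_0^\ast\leq w$. Put $U=e+U_0$ and $p=UU^\ast$. Then $U^\ast U=q$ and $eU=eU^\ast=e$. Since $p\leq e+w$, we have $p\in h\Bb h$.

The map $\Xi=U\lambda(\cdot)U^\ast\colon\Aa\to p\Bb p$ is unital and c.p., and
$$
\Xi(xy)-\Xi(x)\Xi(y)=U\lambda(x)(1-q)\lambda(y)U^\ast=\Oo(\gamma^2)=\Oo(\e/t^2).
$$
The element $k=he+t(p-e)$ is invertible in $p\Bb p$. Using $he=h+\Oo(t)$ and $\sqrt\e\leq t$, we get
$$
k\,\Xi(x)=he\lambda(x)U^\ast+\Oo(t)=\lambda(x)heU^\ast+\Oo(t)=\lambda(x)h+\Oo(t)=\phi(x)+\Oo(t).
$$
Take $\phi_\rrr=k\,\Xi$.

(iii) Some interval $(a,b)\subset[t,2t]$ of length $t/(n+1)$ misses the spectrum of $|h|$. Let $p=\ind_{[b,\infty)}(|h|)$ and $Z=p\phi(x)(1-p)$. Then
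$$
(b-a)\n{Z}\leq\n{hZ}-\n{Zh}\leq\n{[h,\phi(x)]}=\Oo(\e).
$$
So $\zeta=\Oo(n\e/t)$, and Lemma~\ref{L_cut} with $s=t$ gives
$$
\delta=\Oo\big(\min\{1,\e/t^2+(n\e/t^2)^2\}\big)=\Oo(n\e/t^2).
$$

(iv) Let $p=\ind_{(\sqrt\e,\infty)}(|h|)$. Then $\zeta=\Oo(\sqrt\e)$ by Lemma~\ref{L_basic}(c). Let $\tau$ be a spectral value of $h$ with $|\tau|\geq\sqrt\e$, and let $q\neq0$ be the spectral projection of a small neighborhood of $\tau$. Some contraction $a\in\mathrm{C}^\ast(h)$ satisfies $aq=q$. By the assumption and Lemma~\ref{L_basic}(c),
$$
1=\n{aq}\leq M\n{\phi(\cdot)q}\leq CM|\tau|
$$
with $C$ absolute. Now apply Lemma~\ref{L_cut} with $s=\max\{\sqrt\e,(CM)^{-1}\}$.
\end{proof}

\section{Examples}
\noindent
The exponent in Theorem~A is optimal already for commutative algebras. For $\e\leq\frac14$, the map
$$
\phi\colon\C^3\to\C^2,\qquad\phi(a_1,a_2,a_3)=\big(\sqrt\e(a_1+a_2),\,a_3\big),
$$
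is c.p., $\e$-o.z. and of norm one. The first coordinate of any d.p. map vanishes at $(1,0,0)$ or at $(0,1,0)$, so its distance from $\phi$ is at least $\sqrt\e$.

Combining Theorem~A with Roydor's examples, we can identify the domains for which stability holds.

\begin{corollary}\label{C_nuclear}
For a \cs-algebra $\Aa$, the following are equivalent:
\begin{itemize}
\item[{\rm (1)}] $\Aa$ is nuclear;
\item[{\rm (2)}] every self-adjoint $\e$-o.z. map from $\Aa$ into a von Neumann algebra is within $K\sqrt\e$ of a d.p. map into that algebra;
\item[{\rm (3)}] the same holds for contractions, with $K\sqrt\e$ replaced by some function of $\e$ tending to zero with $\e$.
\end{itemize}
\end{corollary}
\begin{proof}
Only (3)$\Rightarrow$(1) needs proof. If $\Aa$ is not nuclear, then by \cite[\S3]{roydor} there are a von Neumann algebra $\Bb$ and self-adjoint linear contractions $T_n\colon\Aa\to\Bb$ whose multiplicative defects
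$$
\e_n=\sup\{\n{T_n(xy)-T_n(x)T_n(y)}\colon\n{x},\n{y}\leq1\}
$$
tend to zero, while their distances from the $^\ast$-homomorphisms $\Aa\to\Bb$ stay bounded away from zero. Each $T_n$ is $\e_n$-o.z., so (3) gives d.p. maps $\psi_n$ with $\n{T_n-\psi_n}\to0$.

Extend $\psi_n$ normally to $\Nn=\Aa^{\ast\ast}$. The multiplicative defects of these extensions tend to zero, by separate weak$^\ast$ continuity. By Lemma~\ref{L_bidual} and Theorem~\ref{T_wolff}, $\psi_n=k_nJ_n$, and $\n{k_n^2-k_n}\to0$. Hence the Jordan $^\ast$-homomorphisms $S_n=\ind_{(1/2,\infty)}(k_n)J_n$ satisfy $\n{S_n-\psi_n}\to0$.

Let $S_n'$ be the antimultiplicative part of $S_n$ on $\Nn_1$, given by Lemma~\ref{L_JR}. In the notation of \eqref{E_evw}, $S_n'(v)=S_n'(ev)-S_n'(e)S_n'(v)$ is a partial isometry whose norm tends to zero. So it vanishes for large $n$, and then $S_n'=0$ by \eqref{E_evw}. Thus $S_n$ is a $^\ast$-homomorphism for large $n$, a contradiction.
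\end{proof}

Finally, we show that complete positivity alone does not give stability. So the assumption on $\Bb$ in Theorem~A(d) cannot be dropped, and $\phi_\rrr$ in Theorem~B(ii) cannot be required to be d.p. We use the twisted Pytlik--Szwarc representations of \cite[Lemma~3.1]{roydor}, with a different obstruction, namely a Fredholm index.

\begin{proposition}\label{P_example}
Let $\F$ be the free group on generators $a_1,a_2,\ldots$, and let $\Bb$ be the von Neumann tensor product of the separable type $\mathrm{I}_\infty$ factor with $L(\F)$. There are c.p. contractions $\phi_n\colon\mathrm{C}^\ast_r(\F)\to\Bb$ which are $\frac4n$-o.z. and whose distances from the d.p. maps have positive lower limit.
\end{proposition}
\begin{proof}
Let $L$ and $R$ be the left and right regular representations of $\F$, and $d$ its word metric. By \cite[\S2.3]{PS} (see also \cite[\S3.1]{roydor}), there is a unitary representation $\tau$ on $\ell_2(\F)$ with the following properties. The vector $\delta_1$ is cyclic and $\langle\tau(g)\delta_1,\delta_1\rangle=2^{-d(1,g)}$. The unitary $T_g=\tau(g)L_g^\ast$ is the identity off the geodesic $[1,g]$, and on this geodesic its $(x,y)$ entry has modulus at most $2^{-d(x,y)}$.

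Let $S$ be the bilateral shift on $\ell_2(\Z)$, and let $\chi\colon\F\to\Z$ be the homomorphism with $\chi(a_j)=1$ for all $j$. On $\mathcal{H}=\ell_2(\F)\otimes\ell_2(\Z)$ put $D=\bigoplus_{x\in\F}S^{\chi(x)}$ and
$$
\sigma(g)=D^\ast\big(\tau(g)\otimes S^{\chi(g)}\big)D=D^\ast(T_g\otimes1)D\,(L_g\otimes1).
$$
Let $b_n$ be the diagonal operator on $\ell_2(\Z)$ whose entries equal $\frac12$ on $(-\infty,0]$, equal $1$ on $[n,\infty)$, and are linear in between. Then $\n{[b_n,S]}\leq\frac1{2n}$. The $(x,y)$ block of $D^\ast(T_g\otimes1)D$ is $(T_g)_{x,y}S^{\chi(y)-\chi(x)}$, so the Schur test on the geodesic gives
$$
\n{[1\otimes b_n,\sigma(g)]}\leq\frac1{2n}\cdot2\sum_{m\geq1}m2^{-m}=\frac2n\qquad(g\in\F).
$$

Realize $\Bb$ on $\mathcal{H}\otimes\ell_2(\F)$. Put $h_n=1\otimes b_n\otimes1$ and $W=\bigoplus_{x\in\F}\sigma(x)$. The $^\ast$-homomorphism $\pi(a)=W(1\otimes a)W^\ast$ sends $L_g$ to $\sigma(g)\otimes L_g$, so it maps $\mathrm{C}^\ast_r(\F)$ into $\Bb$. Its range commutes with $Wh_nW^\ast$, which is within $\frac2n$ of $h_n$. Hence $\n{[h_n,\pi(\cdot)]}\leq\frac4n$. It follows that $\phi_n=h_n^{1/2}\pi(\cdot)h_n^{1/2}$ is $\frac4n$-o.z. and that $\n{\phi_n-h_n\pi}\to0$.

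Suppose that, along a subsequence, $\n{\phi_n-\psi_n}\to0$ for some d.p. maps $\psi_n=k_nJ_n$ into $\Bb$. Then $\n{k_n-h_n}\to0$, and since $h_n\geq\frac12$, also $\n{J_n-\pi}\to0$. The projection $p_n=\ind_{(3/4,\infty)}(k_n)\in\Bb$ commutes with the range of $J_n$ and with every $1\otimes R_g$. Therefore
$$
\sup_j\n{[p_n,\sigma(a_j)\otimes L_{a_j}R_{a_j}]}\longrightarrow0\quad\mbox{as }n\to\infty.
$$
Let $q$ be the projection onto $\C\delta_1$. As $j\to\infty$, we have $\tau(a_j)\to\frac12q$ weakly, as one checks on the vectors $\tau(x)\delta_1$, and $L_{a_j}R_{a_j}\to q$ weakly. So $\n{[p_n,q\otimes S\otimes q]}\to0$.

Consider the isometry $I\xi=\delta_1\otimes\xi\otimes\delta_1$ and the operators $A_n=I^\ast p_nI$ on $\ell_2(\Z)$. Since $q\otimes S\otimes q=ISI^\ast$, we get $\n{A_n^2-A_n}\to0$ and $\n{[A_n,S]}\to0$. Let $E_-$ and $E_+$ be the coordinate projections for $(-\infty,0]$ and $[n,\infty)$. As $h_nIE_-=\frac12IE_-$ and $h_nIE_+=IE_+$, both $\n{p_nIE_-}$ and $\n{(1-p_n)IE_+}$ are at most $4\n{k_n-h_n}$. Hence there are projections $Q_n$, each the sum of $E_+$ and a finite rank projection, with $\n{Q_n-A_n}\to0$. For large $n$ we have $\n{[Q_n,S]}<1$, so $Q_nSQ_n$ is invertible on the range of $Q_n$. But it has the Fredholm index of the unilateral shift, which is $-1$. This is a contradiction.
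\end{proof}

\end{document}
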